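\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\deq}{\stackrel{\textrm{def}}{=}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
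\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Conical singularities and continuity of Monge--Amp\`ere potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper deals with the regularity of solutions to complex Monge--Amp\`ere equations at singular points of the underlying space. We show that a contracting $\CC^*$-action near an isolated singularity forces a strong modulus of continuity, however bad the singularity is from the point of view of birational geometry.

Let $(X,\omega)$ be a compact normal K\"ahler space of dimension $n$, and consider the equation
\begin{equation}\label{eq:MA}\tag{MA}
(\omega+dd^c\varphi)^n = f\,\omega^n\ ,\qquad 0\leq f\in L^p(X,\omega^n)\ ,\quad p>1\ .
\end{equation}
It has a bounded $\omega$-plurisubharmonic solution as soon as $\int f\omega^n=\int\omega^n$ \cite{EGZ}. The solution is H\"older continuous when $X$ is smooth \cite{Ko08}, and in general it is locally H\"older continuous on the regular locus \cite{DDGHKZ}. Its behaviour at the singular points is a long-standing problem (see \cite{DGZ,GGZ}). Continuity was established at isolated singularities by Guedj--Guenancia--Zeriahi \cite{GGZ}, and in general by Cho--Choi \cite{CC}.

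The quantitative results closest to ours involve a hypothesis on the canonical class. Guo--Song--Sturm \cite{GSS} obtain H\"older continuity of K\"ahler--Einstein potentials on smoothable varieties. Do and Vu \cite{DV} work with a big and semiample line bundle on a manifold with semipositive anticanonical class, and arrive at \emph{$\log^M$-continuity}, that is, an estimate
\[
|\varphi(x)-\varphi(y)|\leq C_M\,|\log \dist(x,y)|^{-M}\ ,
\]
for every $M$. Neither applies to as simple a singularity as the vertex of the cone over a smooth plane quartic.

To fix terminology, call a singular point \emph{conical} if it is isolated and its germ is isomorphic to that of an irreducible weighted homogeneous affine variety at the origin. This covers the cone over any polarized projective manifold, as well as all Brieskorn singularities. Most of these are not log canonical. Our first result says that they all enjoy the regularity found by Do and Vu, and in fact more.

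\begin{theoremA}(Theorem~\ref{thm:global})
Let $(X,\omega)$ be a compact normal K\"ahler space whose singular points are conical, and let $\varphi$ be a bounded solution of \eqref{eq:MA}. Then there are $C,c>0$ such that
\[
|\varphi(x)-\varphi(y)| \leq C\exp\Big(-c\,\Big(\log\log\frac{1}{\dist(x,y)}\Big)^2\Big)
\]
for all sufficiently close points $x,y\in X$. The constant $c$ depends only on the singularities of $X$. In particular, $\varphi$ is $\log^M$-continuous for every $M$.
\end{theoremA}

Here $\dist$ is the distance defined by $\omega$. For simple elliptic singularities and their higher-dimensional analogues we obtain a much better modulus.

\begin{theoremB}(Theorem~\ref{thm:abelian})
If in addition every singular point of $X$ is the vertex of the cone over a polarized abelian variety, then there are $C,c>0$ such that
\[
|\varphi(x)-\varphi(y)| \leq C\exp\Big(-c\,\sqrt{\log\frac{1}{\dist(x,y)}}\ \Big)
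\]
for all sufficiently close points $x,y\in X$.
\end{theoremB}

Both estimates fall short of H\"older continuity. We do not decide whether the latter holds at conical singularities, and we make no claim of optimality.

The two theorems are local in nature. Compactness of $X$ serves only to guarantee H\"older continuity away from the singular points.

\begin{theoremC}(Theorem~\ref{thm:local})
Let $u$ be a bounded plurisubharmonic function on a punctured neighbourhood of a conical singularity. Assume that $u$ is locally H\"older continuous there, and that $(dd^cu)^n$ has a density in $L^p$ for some $p>1$. Then $u$ extends continuously to the singular point, and satisfies the estimate of Theorem~A near it.
\end{theoremC}

As a by-product, we complement the results of Cerqueira-Gon\c calves \cite{CG} on the Dirichlet problem, which concern H\"older continuity outside the singular set.

\begin{corollaryD}(Corollary~\ref{cor:dirichlet})
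On a bounded strongly pseudoconvex domain in a normal Stein space with one conical singularity, the solution of the Dirichlet problem with H\"older boundary values and $L^p$ density satisfies the estimate of Theorem~A on compact subsets.
\end{corollaryD}

Let us indicate how the proof goes. At a smooth point one compares a solution $u$ with its translates \cite{BT76,GKZ}. No vector field moves an isolated singular point, so we use two other families of flows, one after the other. To each of them we apply Kiselman's partial Legendre transform \cite{Ki78,Ki79}, a device that entered the regularity theory of \eqref{eq:MA} through \cite{De,BD,DDGHKZ}.

Vector fields of positive degree span the tangent bundle away from the vertex, and their flows exist for a very long time near it. They turn $u$ into a function that is almost constant on small spheres, at the price of a logarithmic pole. The loss caused by this pole is too large to be of any use on those spheres themselves. The key observation is that convexity along the $\CC^*$-orbits cancels the loss on a much larger sphere, provided one is content with a lower bound at one point of each circle. The flow of the Euler field then spreads this bound over the whole circle, and creates no new pole. As a result, the oscillation of $u$ on the ball of radius $e^{-t}$ gains a power of $t$ each time $t$ is multiplied by a fixed constant.

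The paper is arranged as follows. Section~1 sets up notation and recalls the facts we need from pluripotential theory. In Section~2 we prove a comparison principle near the vertex, and Section~3 studies the flows of vector fields of positive degree. The proofs of Theorems~A and~C and of Corollary~D occupy Section~4, and cones over abelian varieties are treated in Section~5.

\section{Notation and preliminaries}

\subsection{Notation}

Fix positive integers $k_1,\dots,k_N$, and let $\CC^*$ act on $\CC^N$ by
\[
\zeta\cdot x \deq (\zeta^{k_1}x_1,\dots,\zeta^{k_N}x_N)\ .
\]
By a \emph{cone} we mean an irreducible invariant affine variety $V\subseteq\CC^N$ of dimension $n\geq 1$ such that $V^*\deq V\setminus\{0\}$ is smooth. We write $\|x\|$ for the Euclidean norm, and put $\beta\deq dd^c\|x\|^2$ and $\vol(G)\deq\int_G\beta^n$ for Borel sets $G\subseteq V^*$. Plurisubharmonic is abbreviated to psh.

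A \emph{gauge} is a continuous function $|\cdot|\colon V^*\to\RR_{>0}$ such that $|\zeta\cdot x|=|\zeta|\,|x|$ and $\log|x|$ is psh. An example is $\max_i|x_i|^{1/k_i}$, and the ratio of any two gauges is bounded. We fix a gauge, and set
\[
B_t \deq \{x\in V^*\mid |x|\leq e^{-t}\}\ ,\qquad S_t \deq \{x\in V^*\mid |x|= e^{-t}\}\ ,\qquad B_t^\circ \deq B_t\setminus S_t\ .
\]
Note that these sets do not contain the vertex. The sphere $S_0$ is compact, and it is connected because $V^*\simeq S_0\times\RR_{>0}$ is. For $t\geq 0$ the action of $e^{-t}$ multiplies Euclidean lengths by at most $e^{-t}$, hence $\vol(B_t)\leq Ce^{-t}$.

The group $\RR_{>0}$ acts freely and properly on $V^*$ with compact quotient. We fix an $\RR_{>0}$-invariant Riemannian metric on $V^*$, necessarily complete, and scale it so that its distance function $d$ satisfies
\begin{equation}\label{eq:normalization}
d(x,y)\leq 1\quad\Longrightarrow\quad \big|\log|x|-\log|y|\big|\leq 1\ .
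\end{equation}
For a function $h$ and $0<\rho\leq 1$ we put
\[
h^\rho(x) \deq \sup\{h(y)\mid d(x,y)\leq\rho\}\ ,\qquad \widehat h(x) \deq \sup_{|\zeta|=1}h(\zeta\cdot x)\ .
\]

\begin{remark}\label{rmk:convex}
Let $h$ be a locally bounded psh function on $B^\circ_{t_0}$ that is bounded from above, and let $y\in S_0$. By the three circles theorem, $t\mapsto\widehat h(e^{-t}\cdot y)$ is convex on $(t_0,\infty)$. Being bounded from above, it is also non-increasing.
\end{remark}

\subsection{Results from pluripotential theory}

We will use four known theorems.

\begin{theorem}[Comparison principle, \cite{BT82}]\label{thm:BT}
Let $u,v$ be locally bounded psh functions on a complex manifold of dimension $n$. If $G=\{u<v\}$ is relatively compact, then $\int_G(dd^cv)^n\leq\int_G(dd^cu)^n$.
\end{theorem}

\begin{theorem}[\cite{Ko96,Ko98}]\label{thm:Kol}
Let $D\subseteq\CC^n$ be a ball, $\beta_0$ the Euclidean K\"ahler form, and $q>1$. There is a constant $C$ such that for every $0\leq F\in L^q(D)$ one can find a continuous psh function $w$ on $D$ with
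\[
(dd^cw)^n=F\beta_0^n\qquad\text{and}\qquad -C\|F\|_{L^q}^{1/n}\leq w\leq 0\ .
\]
\end{theorem}

\begin{theorem}[Minimum principle, \cite{Ki78}]\label{thm:Kis}
Let $\psi$ be a continuous psh function on a complex manifold. Let $H(x,s)$ be defined for $0<s<e^{-\psi(x)}$, and assume that $(x,\sigma)\mapsto H(x,e^{\re\sigma})$ is psh. If the function $x\mapsto\inf_s H(x,s)$ is locally bounded from below, then it is psh.
\end{theorem}

\begin{theorem}[{\cite[Theorem D]{DDGHKZ}}]\label{thm:regular locus}
A bounded solution of \eqref{eq:MA} is locally H\"older continuous on the regular locus of $X$.
\end{theorem}

The last result is stated in \cite{DDGHKZ} for the ample locus of a big class on a compact K\"ahler manifold. One obtains the above form by pulling back to a resolution that is an isomorphism over the regular locus.

\subsection{Suprema over small balls}

The following two estimates are standard; we include their short proofs.

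\begin{lemma}\label{lem:three balls}
Let $\Omega$ be a connected open subset of a complex manifold with a Riemannian metric, and let $K\subseteq\Omega$ be compact and non-empty. There is a constant $C$ such that every psh function $h\leq 0$ on $\Omega$ satisfies
\[
h^\rho(x)\geq C\log(e/\rho)\cdot\max_K h\qquad\text{for all $x\in K$ and $0<\rho\leq 1$,}
\]
where the supremum defining $h^\rho$ is taken over points of $\Omega$.
\end{lemma}

\begin{proof}
Choose a connected compact set $K'$ with $K\subseteq K'\subseteq\Omega$. In local coordinates centered at a point, the supremum $\Phi(r)$ of $h$ over the ball of radius $r$ is a non-positive convex function of $\log r$. Therefore
\[
\Phi(r)\geq \frac{\log(2r_1/r)}{\log 2}\,\Phi(r_1)\qquad\text{for $r\leq r_1$,}
\]
as long as the ball of radius $2r_1$ lies in $\Omega$. By compactness, there are $0<R<1/2$ and $C'$ such that
\begin{equation}\label{eq:local three balls}
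h^\rho(x)\geq C'\log(e/\rho)\cdot h^{2R}(x)\qquad\text{for $x\in K'$ and $\rho\leq R$.}
\end{equation}
In particular $h^R(x)\geq C'\log(e/R)\,h^R(x')$ whenever $x,x'\in K'$ are at distance at most $R$. Any two points of $K'$ are joined by a bounded number of such steps, so $h^R\geq C''\max_Kh$ on $K$. This settles the case $\rho\geq R$, and the case $\rho\leq R$ now follows from \eqref{eq:local three balls}.
\end{proof}

\begin{lemma}\label{lem:L1}
There is a constant $C$ such that every psh function $0\leq h\leq 1$ on $B^\circ_{-2}$ satisfies
\[
\int_{B_0}(h^\rho-h)\,\beta^n\leq C\sqrt\rho\qquad\text{for all $0<\rho\leq 1$.}
\]
\end{lemma}

\begin{proof}
It is enough to bound the integral over $B_0\setminus B_1$, since one can then apply the bound to $x\mapsto h(e^{-j}\cdot x)$ for $j=0,1,\dots$ and sum a geometric series. We may therefore work on a compact subset of a coordinate chart, and assume that $\rho$ is small.

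Denote by $h_R(x)$ the mean of $h$ over the coordinate ball of radius $R$ around $x$. Suppose that $d(x,y)\leq\rho$. The ball of radius $\sqrt\rho$ around $y$ is contained in the ball of radius $R=\sqrt\rho+C\rho$ around $x$. As $0\leq h\leq 1$, we get
\[
h(y)\leq h_{\sqrt\rho}(y)\leq (R/\sqrt\rho)^{2n}h_R(x)\leq h_R(x)+C\sqrt\rho\ .
\]
Finally, $h_R-h\geq 0$, and for a smooth cut-off function $\chi$ one has $\int\chi\,(h_R-h)=\int h\,(\chi_R-\chi)\leq CR$ with respect to Lebesgue measure.
\end{proof}

\section{A comparison principle near the vertex}

From here on $u$ denotes a locally H\"older continuous psh function on $B^\circ_{-5}$ such that
\begin{equation}\label{eq:standing}
0\leq u\leq 1\ ,\qquad (dd^cu)^n= f\beta^n\ ,\qquad 0\leq f\in L^p(\beta^n)\ ,\quad p>1\ .
\end{equation}
The letter $C$ stands for a constant that may depend on $u$ and may change from line to line. The numbered constants $c_0,C_1,C_2,C_3$ depend only on the cone, its gauge and its metric. We set
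\[
M(t) \deq \sup_{B_t}u\ ,\qquad \osc(t) \deq \sup_{B_t}u-\inf_{B_t}u\ ,\qquad \kappa(t) \deq M(t-1)-M(t)\ .
\]
By Remark~\ref{rmk:convex}, $M(t)=\max_{S_t}u$ is convex and non-increasing. Hence $\kappa$ is non-negative and non-increasing. Lemma~\ref{lem:three balls}, applied to the function $u(e^{-t}\cdot x)-M(t-1)$ on the connected shell $\{e^{-1}<|x|<e\}$ with $K=S_0$, gives
\begin{equation}\label{eq:harnack}
u^\rho\geq M(t)-C_1\kappa(t)\log(e/\rho)\qquad\text{on $S_t$, for all $t\geq 0$ and $0<\rho\leq 1$.}
\end{equation}

The equation will enter the argument only through Proposition~\ref{prop:comparison} below, a variant of the stability estimates of \cite{Ko98,GKZ,GGZ}. We first construct subsolutions.

\begin{lemma}\label{lem:subsolution}
There is $\gamma_0>0$ such that for every Borel set $G\subseteq B^\circ_0$ one can find a continuous psh function $w$ on $B^\circ_0$ with
\[
(dd^cw)^n\geq \mathbf 1_Gf\beta^n\qquad\text{and}\qquad -C\vol(G)^{\gamma_0}\leq w\leq 0\ .
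\]
\end{lemma}

\begin{proof}
Fix $1<q<p$ and put $F=\mathbf 1_Gf$, so that $\|F\|_{L^q}\leq\|f\|_{L^p}\vol(G)^{1/q-1/p}$. We have $\beta^n=\sum_I\pi_I^*\beta_0^n$, where $\pi_I\colon V^*\to\CC^n$ runs through the coordinate projections. Thus the sets
\[
V_I \deq \Big\{x\in V^*\ \Big|\ \beta^n\leq\tbinom Nn\,\pi_I^*\beta_0^n\ \text{ at $x$}\Big\}
\]
cover $V^*$. The map $\pi_I$ is locally biholomorphic at the points of $V_I$, so by B\'ezout's theorem each of its fibres contains at most $\deg V$ of them. It follows that
\[
F_I(z) \deq \tbinom Nn\sum_{x\in V_I,\ \pi_I(x)=z}F(x)
\]
satisfies $\|F_I\|_{L^q}\leq C\|F\|_{L^q}$. Let $w_I$ be the function associated to $F_I$ by Theorem~\ref{thm:Kol} on a fixed ball containing $\pi_I(B_0)$. Then $(dd^c(w_I\circ\pi_I))^n\geq\mathbf 1_{V_I}F\beta^n$, and $w=\sum_Iw_I\circ\pi_I$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:comparison}
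There is $0<\gamma\leq 1$ for which the following hold.
\begin{enumerate}
\item If $0<\rho\leq 1$ and $v$ is a locally bounded psh function on $B_0^\circ$ with $v\leq u^\rho$, then $v\leq u+C\rho^\gamma$.
\item For every $t\geq 0$ one has $\inf_{B_t}u\geq\min_{S_t}u-Ce^{-\gamma t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t\geq 0$ and $\e>0$. Let $v$ be a locally bounded psh function on $B_t^\circ$ that is bounded from above and satisfies $v\leq u+\e$ near $S_t$. Writing $G=\{v>u+\e\}$, we claim that
\begin{equation}\label{eq:stability}
v\leq u+\e+C\vol(G)^{\gamma_0}\qquad\text{on $B_t^\circ$.}
\end{equation}
Take $w$ as in Lemma~\ref{lem:subsolution}, and put $\psi=\log|x|+\|x\|^2-\sup_{B_0}\|x\|^2\leq 0$. For $\delta>0$ the set
\[
G_\delta=\{v+w+\delta\psi>u+\e\}
\]
is contained in $G$. It is relatively compact in $B_t^\circ$, since $\psi$ tends to $-\infty$ at the vertex. Theorem~\ref{thm:BT} yields
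\[
\int_{G_\delta}(f+\delta^n)\,\beta^n\leq\int_{G_\delta}\big(dd^c(v+w+\delta\psi)\big)^n\leq\int_{G_\delta}f\beta^n\ ,
\]
so $G_\delta$ has measure zero. An inequality between psh functions that holds almost everywhere holds everywhere, hence $G_\delta$ is empty. Letting $\delta\to0$ proves \eqref{eq:stability}.

(1) By H\"older continuity on a compact shell, there are $0<\alpha\leq 1/4$ and $A\geq 1$ such that $u^\rho\leq u+A\rho^\alpha$ on $B_0\setminus B_1$. We apply \eqref{eq:stability} with $t=0$ and $\e=A\rho^\alpha$. As $G\subseteq\{u^\rho-u>\e\}$, Lemma~\ref{lem:L1} gives $\vol(G)\leq C\rho^{1/4}$, and the statement follows.

(2) Apply \eqref{eq:stability} to the constant function $v=\min_{S_t}u$, use $\vol(B_t)\leq Ce^{-t}$, and let $\e\to 0$.
\end{proof}

\section{Flows of vector fields of positive degree}

\subsection{Reduction to the oscillation at the vertex}

The derivations of $\CC[V]$ form a finitely generated graded module, which spans the tangent space at every point of $V^*$. Multiplying homogeneous generators by high powers of the coordinates, we obtain homogeneous vector fields $\eta_1,\dots,\eta_r$ of degrees $\ell_1,\dots,\ell_r\geq 1$ that still span the tangent bundle of $V^*$. For $\tau\in\CC^r$ write
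\[
|\tau| \deq \max_j|\tau_j|^{1/\ell_j}\ ,\qquad \zeta\cdot\tau \deq (\zeta^{\ell_1}\tau_1,\dots,\zeta^{\ell_r}\tau_r)\ ,\qquad \ell \deq \max_j\ell_j\ .
\]
Let $g(x,\tau)$ be the image of $x$ under the time-one flow of $\sum_j\tau_j\eta_j$.

\begin{lemma}\label{lem:flow}
After multiplying the $\eta_j$ by a small constant, the map $g$ is defined and holomorphic on $\{(x,\tau)\in V^*\times\CC^r\mid |x|\,|\tau|<1\}$, and there is $0<c_0\leq 1$ such that the following hold.
\begin{enumerate}
\item $d(x,g(x,\tau))\leq|x|\,|\tau|$.
\item For $0<s<1/|x|$, the set $\{g(x,\tau)\mid|\tau|\leq s\}$ contains every $y$ with $d(x,y)\leq c_0(s|x|)^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Homogeneity gives $g(\zeta\cdot x,\tau)=\zeta\cdot g(x,\zeta\cdot\tau)$, so we may assume that $x\in S_0$. Scale the fields so that $\sum_j\tau_j\eta_j$ has length at most $\max_j|\tau_j|$ at all points within distance one of $S_0$. Since $\max_j|\tau_j|\leq|\tau|$ for $|\tau|<1$, the flow exists up to time one and (1) holds.

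The map $\tau\mapsto g(x,\tau)$ is a submersion at the origin. By compactness of $S_0$ there is $c_0$ such that the image of the closed polydisc of radius $R<1$ contains the closed ball of radius $c_0R$ around $x$. The set $\{|\tau|\leq s\}$ contains the polydisc of radius $s^\ell$, whence (2).
\end{proof}

For $x\in B^\circ_{-3}$ and $0<s<1/|x|$ we put
\[
U(x,s) \deq \max_{|\tau|\leq s}u(g(x,\tau))\ .
\]
The function $U(x,e^{\re\sigma})=\max_{|\tau|\leq1}u(g(x,e^\sigma\cdot\tau))$ is continuous and psh in $(x,\sigma)$. By Lemma~\ref{lem:flow},
\begin{equation}\label{eq:sandwich}
u^{c_0\rho^\ell}(x)\leq U(x,s)\leq u^{\rho}(x)\ ,\qquad\text{where $\rho=s|x|$.}
\end{equation}

A first consequence is that the modulus of continuity of $u$ is governed by the function $\osc$.

\begin{proposition}\label{prop:reduction}
There is $\vartheta>0$ such that for all $x,y\in B_1$ with $\delta=\|x-y\|>0$ small enough,
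\[
|u(x)-u(y)|\leq C\delta^{\vartheta\gamma}+\osc\Big(\frac\vartheta2\log\frac1\delta\Big)\ .
\]
\end{proposition}

\begin{proof}
Let $k=\max_ik_i$ and $\vartheta=1/(2k+2\ell)$. Comparing the gauge with $\max_i|x_i|^{1/k_i}$, we see that $|y|\leq C(|x|+\delta^{1/k})$, and similarly with $x$ and $y$ exchanged. Hence, if one of $|x|,|y|$ is at most $\delta^\vartheta$, then both are at most $\delta^{\vartheta/2}$ and we are done.

Suppose that $|x|,|y|>\delta^\vartheta$, and put $s=\delta^\vartheta$. Acting by $1/|x|$ moves $x$ to $S_0$ and stretches Euclidean distances by at most $|x|^{-k}$. Near $S_0$ the distance $d$ is comparable to the Euclidean one. Since $1-k\vartheta>2\ell\vartheta$, for small $\delta$ we obtain
\[
d(x,y)\leq C\delta^{1-k\vartheta}\leq c_0\delta^{2\ell\vartheta}\leq c_0(s|x|)^\ell\ .
\]
The function $U(\cdot,s)$ is psh and at most $u^s$ on $B_0^\circ$. Thus \eqref{eq:sandwich} and Proposition~\ref{prop:comparison}(1) give
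\[
u(y)\leq U(x,s)\leq u(x)+Cs^\gamma\ .
\]
We conclude by symmetry.
\end{proof}

\subsection{The long-time transform}

Next we make use of the flows over their whole range $s<1/|x|$.

\begin{definition}
For $\lambda>0$ and $x\in B^\circ_{-3}$ let
\[
v_\lambda(x) \deq \inf_{0<s<1/|x|}\big(U(x,s)-\lambda\log s\big)\ .
\]
\end{definition}

\begin{proposition}\label{prop:transform}
The function $v_\lambda$ is psh, locally bounded, and bounded from above. Moreover, there is $C_2\geq 1$ such that the following hold.
\begin{enumerate}
\item $v_\lambda\leq u^{e\rho}+\lambda\log(1/\rho)$ on $B_{-1}$, for all $0<\rho<1/e$.
\item $v_\lambda+\lambda t\leq M(t-1)$ on $S_t$, for all $t\geq 0$.
\item If $t\geq 0$ and $\lambda\geq C_2\kappa(t)$, then $|v_\lambda+\lambda t-M(t)|\leq\lambda$ on $S_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\lambda\log|x|\leq v_\lambda\leq 1+3\lambda$, and $v_\lambda$ is psh by Theorem~\ref{thm:Kis} with $\psi=\log|x|$. Statements (1) and (2) follow from \eqref{eq:sandwich} and \eqref{eq:normalization} by taking $s=\rho$ and $s\to1/|x|$, respectively.

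For (3), choose $C_2\geq 1$ so that $C_1\log(e/(c_0\rho^\ell))\leq C_2\log(e/\rho)$ for all $0<\rho\leq 1$. Let $x\in S_t$, and write $\rho=s|x|$, so that $\log s=\log\rho+t$. By \eqref{eq:sandwich} and \eqref{eq:harnack},
\[
U(x,s)-\lambda\log s\geq M(t)-\lambda\log(e/\rho)-\lambda\log\rho-\lambda t= M(t)-\lambda-\lambda t\ .
\]
This is the lower bound. The upper bound follows from (2), since $M(t-1)=M(t)+\kappa(t)\leq M(t)+\lambda$.
\end{proof}

\section{The Euler flow and the decay of the oscillation}

This section contains the main argument. Throughout, we put
\[
T \deq \lceil 8C_2\rceil\qquad\text{and}\qquad L \deq 5T\ .
\]

\subsection{The main estimate}

By Proposition~\ref{prop:transform}(3), the function $v_\lambda$ falls short of $M(t)$ by about $\lambda t$ on $S_t$. The next lemma shows that for a suitable $\lambda$ this loss disappears once we move outwards and take maxima over circles.

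\begin{lemma}\label{lem:outwards}
Let $t$ be a sufficiently large integer, and assume that $\osc(t)\leq\e$ for some $\e>0$. Then there is $0<\lambda\leq C_2\e/t$ such that
\[
\widehat{v_\lambda}\geq M(Lt)-\frac\e t\qquad\text{on $S_{3t}$.}
\]
\end{lemma}

\begin{proof}
Put $s_j=4Tt+jT$ for $0\leq j\leq t$, so that $s_t=Lt$. By convexity of $M$,
\[
\kappa(s_j)\leq\kappa(2t)\leq\frac{M(t)-M(2t)}{t}\leq\frac\e t\ .
\]
Given $\lambda>0$ and $y\in S_0$, consider the function
\[
\phi(s) \deq \widehat{v_\lambda}(e^{-s}\cdot y)+\lambda s\ ,\qquad s\geq 0\ .
\]
It is convex by Remark~\ref{rmk:convex} and bounded from above by Proposition~\ref{prop:transform}(2), hence non-increasing. According to Proposition~\ref{prop:transform}(3), we have $|\phi(s)-M(s)|\leq\lambda$ whenever $\lambda\geq C_2\kappa(s)$. Our task is to choose $\lambda$, independently of $y$, so that
\[
\phi(3t)-3\lambda t\geq M(Lt)-\e/t\ .
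\]

Suppose first that $\kappa(s_{j+1})>\frac12\kappa(s_j)$ for some $0\leq j<t$. Then $\kappa(s_j)>0$, and we take $\lambda=C_2\kappa(s_j)$. Since $M(s_j)-M(s_{j+1})\geq T\kappa(s_{j+1})$ and $T\geq 8C_2$,
\[
\frac{\phi(s_j)-\phi(s_{j+1})}{T}\geq\kappa(s_{j+1})-\frac{2\lambda}{T}\geq\frac{\lambda}{2C_2}-\frac{\lambda}{4C_2}=\frac\lambda{4C_2}\ .
\]
We have $s_j\geq 32C_2t$, so $(s_j-3t)/(4C_2)\geq 3t+1$. Convexity of $\phi$ now gives
\[
\phi(3t)\geq\phi(s_j)+(s_j-3t)\frac{\lambda}{4C_2}\geq M(s_j)-\lambda+(3t+1)\lambda\geq M(Lt)+3\lambda t\ ,
\]
as required.

In the remaining case $\kappa$ is at least halved at each of the $t$ steps, so that $\kappa(Lt)\leq 2^{-t}\e/t$. We take $\lambda=C_22^{-t}\e/t$ and obtain
\[
\phi(3t)-3\lambda t\geq\phi(Lt)-3\lambda t\geq M(Lt)-(3t+1)\lambda\ .
\]
This suffices as soon as $C_2(3t+1)\leq 2^t$.
\end{proof}

We now use the Euler flow to pass from maxima over circles to pointwise values.

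\begin{proposition}\label{prop:decay}
There is a constant $C$ with the following property. If $t$ is a sufficiently large integer, $\e\geq e^{-\sqrt t}$, and $\osc(t)\leq\e$, then
\[
\osc(Lt)\leq\frac{C\e}{\sqrt t}\ .
\]
\end{proposition}

\begin{proof}
Let $\lambda$ be given by Lemma~\ref{lem:outwards}, and write $v=v_\lambda$. Proposition~\ref{prop:transform}(2) implies
\[
\widehat v\leq M(2t-1)\leq M(Lt)+\e\qquad\text{on $S_{2t}$.}
\]
Thus along each orbit $\widehat v$ drops by at most $2\e$ between $S_{2t}$ and $S_{3t}$. By convexity,
\[
\widehat v(e\cdot x)-\widehat v(x)\leq\frac{2\e}{t}\qquad\text{for all $x\in S_{3t}$.}
\]
For such an $x$ we apply Lemma~\ref{lem:three balls} to the non-positive subharmonic function $\zeta\mapsto v(\zeta\cdot x)-\widehat v(e\cdot x)$ on the annulus $e^{-1}<|\zeta|<e$, with the metric $|d\zeta/\zeta|$ and with $K$ the unit circle. Call the resulting constant $C_3$, and put $\mu=2C_3\e/t$. We find that
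\begin{equation}\label{eq:circle}
\max_{|\theta|\leq s}v(e^\theta\cdot x)\geq\widehat v(x)-\mu\log(e/s)\qquad\text{for $x\in S_{3t}$ and $0<s<1$,}
\end{equation}
where $\theta$ ranges over complex numbers.

Define a function on $B_0^\circ$ by
\[
v'(x) \deq \inf_{0<s<1}\Big(\max_{|\theta|\leq s}v(e^\theta\cdot x)-\mu\log s\Big)\ .
\]
For $s=e^{\re\sigma}$ the inner maximum equals $\max_{|\theta|\leq1}v(\exp(e^\sigma\theta)\cdot x)$, which is upper semicontinuous and psh in $(x,\sigma)$. As $v'\geq v$, Theorem~\ref{thm:Kis} shows that $v'$ is a locally bounded psh function. By \eqref{eq:circle} and Lemma~\ref{lem:outwards},
\begin{equation}\label{eq:lower}
v'\geq\widehat v-\mu\geq M(Lt)-\frac{C\e}{t}\qquad\text{on $S_{3t}$.}
\end{equation}

For an upper bound we take $s=\rho\deq e^{-2\sqrt t/\gamma}$ in the definition of $v'$. Since $d(x,e^\theta\cdot x)\leq C|\theta|$, Proposition~\ref{prop:transform}(1) yields
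\[
v'-(\lambda+\mu)\log(1/\rho)\leq u^{C\rho}\qquad\text{on $B_0^\circ$,}
\]
and $C\rho\leq 1$ for $t$ large. We have $\lambda+\mu\leq C\e/t$ and $\rho^\gamma\leq\e e^{-\sqrt t}$. Hence Proposition~\ref{prop:comparison}(1) gives
\begin{equation}\label{eq:upper}
v'\leq u+(\lambda+\mu)\log(1/\rho)+C\rho^\gamma\leq u+\frac{C\e}{\sqrt t}\qquad\text{on $B_0^\circ$.}
\end{equation}

Together, \eqref{eq:lower} and \eqref{eq:upper} show that $u\geq M(Lt)-C\e/\sqrt t$ on $S_{3t}$. By Proposition~\ref{prop:comparison}(2), the same holds on $B_{3t}$ up to an error $Ce^{-3\gamma t}\leq C\e/\sqrt t$. Since $B_{Lt}\subseteq B_{3t}$, this proves the proposition.
\end{proof}

\subsection{Moduli of continuity}

We are ready to prove the results announced in the introduction.

\begin{theorem}\label{thm:local}
Let $V$ be a cone, and let $u$ be a bounded, locally H\"older continuous psh function on a punctured neighbourhood of the vertex. Assume that $(dd^cu)^n=f\beta^n$ with $f\in L^p(\beta^n)$ for some $p>1$. Then $u$ extends continuously to the vertex, and
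\[
|u(x)-u(y)|\leq C\exp\Big(-c\,\Big(\log\log\frac1{\|x-y\|}\Big)^2\Big)
\]
for all $x,y$ near the vertex, where $c>0$ depends only on $V$.
\end{theorem}

\begin{proof}
After composing $u$ with the action of a small positive number and normalizing its values, we may assume that $u$ is defined on $B^\circ_{-5}$ and satisfies \eqref{eq:standing}. For a large integer $t_0$ put
\[
t_j=L^jt_0\qquad\text{and}\qquad \e_j=L^{-j(j-1)/4}\ .
\]
We choose $t_0$ so large that Proposition~\ref{prop:decay} applies to all integers $t\geq t_0$, that its constant is at most $\sqrt{t_0}$, and that $\e_j\geq e^{-\sqrt{t_j}}$ for all $j\geq 0$. Then $\osc(t_0)\leq 1=\e_0$, and $\osc(t_j)\leq\e_j$ implies
\[
\osc(t_{j+1})\leq L^{-j/2}\e_j=\e_{j+1}\ .
\]
As $\osc$ is non-increasing, we conclude that
\[
\osc(t)\leq C\exp\Big(-\frac{(\log t)^2}{5\log L}\Big)\qquad\text{for all $t\geq 1$.}
\]
In particular, $u$ has a limit at the vertex. Proposition~\ref{prop:reduction} now gives the statement with $c=1/(6\log L)$.
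\end{proof}

\begin{theorem}\label{thm:global}
Let $(X,\omega)$ be a compact normal K\"ahler space whose singular points are conical. Then every bounded solution $\varphi$ of \eqref{eq:MA} satisfies
\[
|\varphi(x)-\varphi(y)|\leq C\exp\Big(-c\,\Big(\log\log\frac1{\dist(x,y)}\Big)^2\Big)
\]
for all sufficiently close $x,y\in X$, where $c>0$ depends only on the singularities of $X$.
\end{theorem}

\begin{proof}
By compactness it is enough to prove the estimate near each point, and at regular points it follows from Theorem~\ref{thm:regular locus}. Identify a neighbourhood of a singular point with a neighbourhood of the vertex of a cone $V$. There $\omega$ is comparable to $\beta$, so $\|x-y\|\leq C\dist(x,y)$. Moreover $\omega=dd^c\psi$, where $\psi$ is the restriction of a smooth function.

The function $u=\psi+\varphi$ meets the hypotheses of Theorem~\ref{thm:local}, again by Theorem~\ref{thm:regular locus}. It is subharmonic along the closure of each orbit, so its value at the vertex agrees with that of its continuous extension. The estimate for $u$ implies the one for $\varphi$.
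\end{proof}

\begin{corollary}\label{cor:dirichlet}
Let $\Omega$ be a bounded strongly pseudoconvex domain in a normal Stein space of dimension $n$, embedded in some $\CC^N$. Assume that the space has a single singular point, which is conical and lies in $\Omega$. Let $u$ be the continuous psh solution of $(dd^cu)^n=f\beta^n$ with given H\"older continuous boundary values, where $0\leq f\in L^p$ and $p>1$. Then $u$ satisfies the estimate of Theorem~\ref{thm:local} for close points in any compact subset of $\Omega$.
\end{corollary}

\begin{proof}
The solution exists by \cite{GGZ}, and it is locally H\"older continuous outside the singular point by the main result of \cite{CG}. Hence Theorem~\ref{thm:local} applies.
\end{proof}

\section{Cones over abelian varieties}

Let $H$ be an ample line bundle on an abelian variety $A=\CC^{n-1}/\Lambda$, and let
\[
V=\Spec\bigoplus_{j\geq0}H^0(A,H^{\otimes j})\ .
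\]
The translations of $A$ do not lift to $V$ in general. They do lift to a covering space of $V^*$, and this is enough to improve on Theorem~\ref{thm:local}.

By the Appell--Humbert theorem, in suitable coordinates $V^*$ is the quotient of $\CC^{n-1}\times\CC^*$ by the action
\[
\nu\colon(z,\xi)\longmapsto\big(z+\nu,\ \chi(\nu)\,e^{-\langle z,\nu\rangle-\|\nu\|^2/2}\,\xi\big)\ ,\qquad\nu\in\Lambda\ ,
\]
where $|\chi(\nu)|=1$ and $\langle z,\nu\rangle=\sum_jz_j\overline{\nu_j}$. The group $\CC^*$ acts by multiplication on $\xi$. As our gauge and metric we take
\[
|(z,\xi)|=|\xi|\,e^{\|z\|^2/2}\qquad\text{and}\qquad\|dz\|^2+\Big|\frac{d\xi}\xi+\langle dz,z\rangle\Big|^2\ .
\]
Both descend to $V^*$. The logarithm of the gauge is $1$-Lipschitz, so \eqref{eq:normalization} holds. Let $u$ be as in \eqref{eq:standing}.

\begin{lemma}\label{lem:abelian}
For $0<\rho\leq 1/36$ and $t\geq 1$ one has $u^\rho\leq u+2\rho t+C\rho^{\gamma/2}$ on $S_t$.
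\end{lemma}

\begin{proof}
For $z_0,a\in\CC^{n-1}$ and $b\in\CC$ consider the holomorphic automorphism
\[
\Theta_{z_0,a,b}(z,\xi) \deq \big(z+a,\ e^{b-\langle a,z_0\rangle}\xi\big)
\]
of the covering space. It satisfies $\nu\circ\Theta_{z_0,a,b}=\Theta_{z_0+\nu,a,b}\circ\nu$ for all $\nu\in\Lambda$. Call a triple $(z_0,a,b)$ \emph{admissible} for $x=(z,\xi)$ if
\[
\|z-z_0\|\leq 2\rho^{-1/2}\ ,\qquad\|a\|\leq\rho\ ,\qquad|b|\leq2\rho\ .
\]
In this case the path $s\mapsto\Theta_{z_0,sa,sb}(x)$, $0\leq s\leq 1$, has length at most
\[
\|a\|+|b|+\|a\|\big(\|z-z_0\|+\|a\|\big)\leq 6\sqrt\rho\ .
\]
Conversely, integrating $d\xi/\xi+\langle dz,z\rangle$ along a shortest path shows that every point within distance $\rho$ of $x$ has the form $\Theta_{z,a,b}(x)$ with $\|a\|\leq\rho$ and $|b|\leq\rho+\rho^2$.

Now put
\[
v(x) \deq \max\Big(u(\Theta_{z_0,a,b}(x))-\rho\|z-z_0\|^2\Big)+2\rho\log|x|\ ,
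\]
the maximum being taken over all admissible triples. This function is continuous and $\Lambda$-invariant, so it descends to $B_0^\circ$. By the preceding paragraph,
\[
u^\rho+2\rho\log|x|\leq v\leq u^{6\sqrt\rho}\qquad\text{on $B_0^\circ$.}
\]

We claim that $v$ is psh. Since $0\leq u\leq1$, the maximum at a given point is attained at a triple with $\|z-z_0\|\leq\rho^{-1/2}$, and this triple remains admissible at nearby points. For fixed $z_0$ the function
\[
2\rho\log|x|-\rho\|z-z_0\|^2=2\rho\log|\xi|+2\rho\re\langle z,z_0\rangle-\rho\|z_0\|^2
\]
is pluriharmonic. Thus $v$ is touched from below by a psh function at every point, which proves the claim. The lemma now follows from Proposition~\ref{prop:comparison}(1).
\end{proof}

\begin{theorem}\label{thm:abelian}
In the situation of Theorem~\ref{thm:local}, assume that $V$ is the cone over a polarized abelian variety. Then there are $C,c>0$ such that
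\[
|u(x)-u(y)|\leq C\exp\Big(-c\,\sqrt{\log\frac1{\|x-y\|}}\ \Big)
\]
for all $x,y$ near the vertex. The same modulus of continuity holds in Theorem~\ref{thm:global} if all singular points of $X$ are of this type.
\end{theorem}

\begin{proof}
As before we may assume \eqref{eq:standing}. For large $j$ we combine \eqref{eq:harnack} with Lemma~\ref{lem:abelian}, taking $\rho=e^{-2\sqrt j/\gamma}$. This gives
\[
u\geq M(j)-C\sqrt j\,\kappa(j)-Ce^{-\sqrt j}\qquad\text{on $S_j$.}
\]
By Proposition~\ref{prop:comparison}(2) the same bound, with a larger $C$, holds on $B_j$. Note also that $\kappa(j)\leq\osc(j-1)-\osc(j)$. Hence there is a constant $R$ such that
\[
\osc(j)\leq R\sqrt t\,\big(\osc(j-1)-\osc(j)\big)+R\,e^{-\sqrt t}
\]
for all large integers $t$ and all integers $j$ with $t<j\leq 2t$. In terms of $y_j=\osc(j)-R\,e^{-\sqrt t}$ this reads
\[
y_j\leq\Big(1-\frac1{1+R\sqrt t}\Big)\,y_{j-1}\ .
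\]
Since $y_t\leq 1$, iterating $t$ times yields $\osc(2t)\leq Ce^{-c\sqrt t}$ for some $c>0$. The first statement now follows from Proposition~\ref{prop:reduction}, and the second is deduced from it as in the proof of Theorem~\ref{thm:global}.
\end{proof}

\end{document}
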